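\documentclass[leqno,12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate,hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}[defn]{Example}
\newtheorem{ques}[defn]{Question}
\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem*{mainA}{Example A}
\newtheorem*{mainB}{Example B}
\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}

\begin{document}
\title[Small volumes from Calabi--Yau hypersurfaces]
{Varieties with small volumes from Calabi--Yau hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

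\begin{abstract}
We obtain both series of Chen and Lai's examples of varieties of general type
with small volumes from one divisor in the product of a line and a Calabi--Yau
hypersurface. We also determine the dimensions in which an example in the first
series can be both smooth and minimal.
\end{abstract}
\maketitle

\section{Introduction}

A basic problem in the geography of varieties of general type is to bound the
canonical volume from below by the geometric genus. For surfaces this is done by
Noether's inequality $\vol\ge 2p_g-4$. Kobayashi \cite{K} found threefolds with
$\vol=\frac43p_g-\frac{10}3$, and his construction was extended by Y.~Chen and
Hu \cite{CH}. By a theorem of M.~Chen and Z.~Jiang \cite{CJ}, in each dimension
$m$ there are constants $a_m,b_m>0$ such that $\vol\ge a_mp_g-b_m$. Examples
with small slope $\vol/p_g$ tell us how small $a_m$ has to be.

J.~A.~Chen and Lai \cite{CL} generalized Kobayashi's threefolds to two series of
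examples in higher dimensions. The aim of this note is to give a short proof of
their result. We work over $\bC$ and write $d_1$ for the dimension of the
canonical image. A projective variety is \emph{minimal} if it has
$\bQ$-factorial terminal singularities and nef canonical class.

\begin{mainA}
Let $N\ge3$ and $e\ge2$. There is a smooth projective $N$-fold $X$ of general
type with $d_1=N-1$, $p_g(X)=Ne-N+1$ and
\begin{equation}\label{line}
\vol(X)=\frac{N+1}{N}\,p_g(X)-\frac{N^2+1}{N}.
\end{equation}
If $N$ is odd, then $X$ can moreover be taken to be minimal.
\end{mainA}

\begin{mainB}
Let $n\ge2$, $k\ge1$ and $e\ge2$. There is a smooth projective $(n+k+1)$-fold
$X$ of general type with $d_1=n$, $p_g(X)=(n+1)e-n$ and
\begin{equation}\label{lineB}
\vol(X)=\frac{n+k+2}{2^k(n+1)}\,p_g(X)-\frac{(n^2+2n+2)+(n+2)k}{2^k(n+1)}.
\end{equation}
\end{mainB}

\begin{cor}\label{lim}
For any choice of the constants $a_m,b_m$ above, $\lim_{m\to\infty}a_m=0$.
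\end{cor}

Our statements differ from those of \cite{CL} in one point. There, Example A
asserts that $X$ is both smooth and minimal for every $N\ge3$, although a later
sentence of the introduction makes no claim to a Gorenstein minimal model.
(We refer to the arXiv version throughout.) Read literally, the assertion is
false for even $N\ge8$. We prove it in all the other dimensions.

\begin{prop}\label{iff}
Let $N\ge3$. A smooth minimal $N$-fold of general type with $d_1=N-1$ satisfying
\eqref{line} exists if and only if $N$ is odd or $N\in\{4,6\}$.
\end{prop}

The whole construction of Examples A and B is
$$X=\{s^ex_0=t^ex_1\}\ \subset\ \bP^1_{s,t}\times V,$$
where $V$ is a weighted Fermat hypersurface with $K_V=0$, independent of $e$,
and $x_0,x_1$ are two of its coordinates of weight one. This variety is already
minimal, and adjunction gives its invariants. In comparison, the varieties in
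\cite{CL} are double covers of two towers of $\bP^1$-bundles. That approach needs
vanishing and freeness statements on each floor, a separate branch divisor for
each series, and a count of pluricanonical sections to remove the fixed part.
None of these steps occurs here.

The work closest to ours is that of Coughlan and Pignatelli \cite{CP}, who
describe threefolds on the Noether line as divisors in toric
$\bP(1,1,2,5)$-bundles. Our threefolds are of their type. What we add is that a
product can replace the twisted bundle, and that this works in every dimension.
Weighted hypersurfaces are a familiar source of small volumes \cite{IF,CJL}, and
families of them over $\bP^1$ are used to test slope inequalities in \cite{CTV}.
Esser, Totaro and Wang \cite[Theorem 4.1]{ETW} have shown that $a_m$ in fact
decays doubly exponentially. Their result is stronger than Corollary \ref{lim},
but does not give Example A or B.

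Section 2 introduces $V$, and Section 3 computes the invariants of $X$.
Examples A and B and Corollary \ref{lim} follow in Section 4. Section 5 is needed
only for the even dimensions in Proposition \ref{iff}. We end with some
questions in Section 6.

\section{Polarized Calabi--Yau hypersurfaces}

We recall the standard facts on weighted hypersurfaces
(cf.\ \cite[\S3]{D}, \cite[\S\S6--7]{IF}). Let $V\subset\bP(w_0,\dots,w_{N+1})$
be a hypersurface of degree $D$ and dimension $N\ge2$, with $w_0=w_1=1$. Suppose
that its affine cone is smooth away from the origin, and that $V$ meets the
singular locus of the ambient space in codimension at least two. Let $H$ be the
class of $\cO_V(1)$, an ample $\bQ$-Cartier divisor. Then $V$ is normal and
Cohen--Macaulay,
$$K_V=\Big(D-\sum w_i\Big)H,\qquad H^N=\frac{D}{\prod w_i},\qquad H^1(V,mH)=0,$$
and $H^0(V,mH)$ is the degree $m$ part of the homogeneous coordinate ring.

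\begin{ex}\label{V}
Fix $n\ge2$ and $k\ge0$, and put $N=n+k+1$ and $d=n+2k+3$. Let
$$V=\Big\{z^2=\sum_{i=0}^n x_i^{2d}+\sum_{j=0}^k y_j^d\Big\}\ \subset\
\bP(\underbrace{1,\dots,1}_{n+1},\underbrace{2,\dots,2}_{k+1},d).$$
The singular locus of the ambient space lies in
$\{x=0\}:=\{x_0=\dots=x_n=0\}$, which has codimension $n+1$ in $V$. The weights
add up to $2d$. Hence $V$ is an $N$-fold with
\begin{equation}\label{inv}
K_V=0,\qquad H^N=2^{-k},\qquad h^0(V,H)=n+1,\qquad h^1(V,H)=0.
\end{equation}
\end{ex}

\section{Divisors in $\bP^1\times V$}

Let $Y=\bP^1\times V$, with $V$ as in Example \ref{V}. We write $F$ for the class
of a fibre of $Y\to\bP^1$, and keep the letter $H$ for the pull-back of $H$.

\begin{prop}\label{main}
For $e\ge2$, the divisor $X=\{s^ex_0=t^ex_1\}\in|eF+H|$ has the following
properties.
\begin{enumerate}[$(a)$]
\item $X$ is an irreducible $N$-fold with $\bQ$-factorial terminal
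singularities. It is smooth if $k=0$ and $n$ is even.
\item $K_X$ is nef and $\vol(X)=2^{-k}\big(e+N(e-2)\big)>0$.
\item $p_g(X)=(n+1)e-n$.
\item $d_1=n$.
\end{enumerate}
\end{prop}

\begin{proof}
$(a)$ We have $X=\widehat X/\bC^*$, where
$\widehat X\subset\bP^1\times(\bA^{N+2}\setminus0)$ is defined by the equation
$f$ of $V$ and by $g=s^ex_0-t^ex_1$. To see that $\widehat X$ is smooth, we may
set $s=1$ by symmetry. If $x_0\ne0$, then $\partial_tg\ne0=\partial_tf$. If
$x_0=0$, then $\partial_{x_0}g\ne0=\partial_{x_0}f$. Since $\mathrm df\ne0$, the
two differentials are independent in both cases. Thus $\widehat X$ is smooth and
$X$ is normal. The fibres of $X\to\bP^1$ are weighted hypersurfaces of positive
dimension, so $X$ is connected, and hence irreducible.

A point of $\widehat X$ with nontrivial stabilizer has $x=0$. Then some
$y_j\ne0$, so the stabilizer is $\{\pm1\}$. If $n$ is odd, then $d$ is even and
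the fixed locus of $-1$ is $\{x=0\}$, of codimension $n$. If $n$ is even, the
fixed locus is $\{x=0,\ z=\sum y_j^d=0\}$, which is empty for $k=0$ and has
codimension $n+1$ otherwise. So every singularity of $X$ is locally
$(\bA^c/{\pm1})\times\bA^{N-c}$ with $c\ge3$. Quotient singularities are
$\bQ$-factorial, and these are terminal, because one blow-up resolves them with
discrepancy $c/2-1>0$.

$(b)$ Both $X$ and $Y$ are smooth off $\{x=0\}$, which has codimension $n\ge2$ in
$X$. As $K_Y=-2F$, adjunction gives $K_X=((e-2)F+H)|_X$. This is nef. Since
$F^2=H^{N+1}=0$ and $F\cdot H^N=2^{-k}$, we get
$$\vol(X)=(eF+H)\cdot\big((e-2)F+H\big)^N=2^{-k}\big(e+N(e-2)\big).$$

$(c)$ Since $Y$ is Cohen--Macaulay, we have the exact adjunction sequence
$$0\to\cO_{\bP^1}(-2)\boxtimes\cO_V\to\cO_{\bP^1}(e-2)\boxtimes\cO_V(H)
\to\omega_X\to0.$$
By \eqref{inv} and the K\"unneth formula, the first term has $h^0=0$ and $h^1=1$,
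and the second has $h^0=(e-1)(n+1)$ and $h^1=0$. Hence $p_g(X)=(e-1)(n+1)+1$.

$(d)$ Substituting $x_0=t^ex_1$ shows that the fibre $X_t$ over a general point
$(1:t)$ is again a weighted Fermat hypersurface. By Section 2, the sections of
$K_X|_{X_t}=H|_{X_t}$ have the basis $x_1,\dots,x_n$. These extend to $X$ as
$s^{e-2}x_i$, so the canonical map sends $X_t$ dominantly to a linear space
$\bP^{n-1}$. These linear spaces sweep out the canonical image, and they do not
all coincide because $p_g(X)>n$. Therefore $d_1=n$.
\end{proof}

\section{Construction of Examples A and B}

Let $X$ be as in Proposition \ref{main}. Its singularities are terminal, so a
resolution $\widetilde X$ has the same $p_g$, $\vol$ and $d_1$. Substituting
$e=(p_g+n)/(n+1)$ in $(b)$ gives
$$\vol(\widetilde X)=\frac{(N+1)\,p_g(\widetilde X)-\big((n+2)N-n\big)}{2^k(n+1)},$$
which is \eqref{lineB}, since $N=n+k+1$.

\begin{ex}[=Example A]
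Take $k=0$ and $n=N-1$. Then \eqref{lineB} becomes \eqref{line}, and
$\widetilde X$ is the required variety. If $N$ is odd, then $X$ itself is smooth
and minimal.
\end{ex}

\begin{ex}[=Example B]
Take $\widetilde X$ with $k\ge1$.
\end{ex}

\begin{proof}[Proof of Corollary \ref{lim}]
Take $n=2$ and $k=m-3$, and let $e\to\infty$. This gives
$0<a_m\le(m+1)/(3\cdot2^{m-3})$ for $m\ge3$.
\end{proof}

\section{Smooth minimal models in even dimensions}

In this section we finish the proof of Proposition \ref{iff}.

\begin{rem}
Minimality is deduced in \cite[Example 4.4]{CL} from the identity
$\mathcal N_{n+1}=(e-2)\Sigma_1+\mathcal L_{n+1}$. In the notation used there,
however, the two sides are $(2e-2,1,\dots,1,1)$ and $(3e-2,2,\dots,2,1)$. The
values of $p_g$, $\vol$ and $d_1$ found in \cite{CL} are not affected.
\end{rem}

\begin{ex}\label{dP}
Let $N=4$ or $6$, and let $R$ be the anticanonical ring of a smooth del Pezzo
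surface $S$ of degree $N+3$. It is generated by $N+4$ elements of degree one and
is Gorenstein, with $\omega_R\cong R(-1)$. Blowing up the vertex of $\Spec R$
gives the total space of $K_S$, which is a crepant resolution. Choose
$g\in R_{2N+2}$ defining a smooth curve on $S$, and put
$$A=R[x_1,\dots,x_{N-3},y,z]\Big/\Big(z^2-y^{N+1}-\sum x_i^{2N+2}-g\Big),$$
where $\deg x_i=1$, $\deg y=2$ and $\deg z=N+1$.

Where $(x,y,z)\ne0$, the equation can be solved locally for one of these
variables, so $\Spec A$ is locally analytically $\Spec R\times\bA^{N-2}$. At the
remaining points other than the origin it is smooth, by the choice of $g$. The
group $\bC^*$ acts freely away from the origin: if all coordinates of degree one
vanish, then $yz\ne0$, and $N+1$ is odd. Hence blowing up the singular locus
gives a crepant resolution $X\to\Proj A$.

By adjunction $\omega_A\cong A(1)$, since $(2N+2)-1-(N-3)-2-(N+1)=1$. So $K_X$ is
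nef and $p_g(X)=\dim A_1=2N+1$. As $\Proj A$ is a double cover of
$\Proj R[x,y]$, which has degree $(N+3)/2$, we have $\vol(X)=N+3$. These numbers
satisfy \eqref{line}. The canonical image is the cone $\Proj R[x]$, of dimension
$N-1$.
\end{ex}

Example A and Example \ref{dP} prove the existence part of Proposition
\ref{iff}. The next result proves the converse.

\begin{prop}\label{no}
Let $N\ge4$ be even, and let $X$ be a smooth minimal $N$-fold of general type
with $d_1=N-1$ satisfying \eqref{line}. Then $p_g(X)=N(a+1)+1$ for an integer $a$
with $1\le(N-3)a\le3$. In particular, $N\in\{4,6\}$.
\end{prop}

We use the Hodge index theorem in the following form (cf.\ \cite[\S1.6]{L}): if
$D_1,\dots,D_{N-2}$ are nef, then the bilinear form
$(D,D')\mapsto D\cdot D'\cdot D_1\cdots D_{N-2}$ has at most one positive
eigenvalue. The estimate \eqref{deg} below is Kobayashi's argument, as in
\cite[\S6]{CL}. Claim 2 rests on the classical fact that surfaces of small degree
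are ruled by lines (cf.\ \cite{R}), whose proof we include.

\begin{proof}
Write $K=K_X$. Since $K^N$ is an integer and $p_g\ge N$, equation \eqref{line}
gives $p_g=N(a+1)+1$ for an integer $a\ge0$. Put $r=p_g-N+1=Na+2$. Then
$K^N=r+a<\frac43r$.

Let $\pi\colon X'\to X$ be a smooth model on which the canonical map becomes a
morphism $X'\to\Sigma\subset\bP^{p_g-1}$ onto its image. Let $C$ be a general
fibre, $M$ the pull-back of a hyperplane, and $L=\pi^*K$. As $\Sigma$ is
nondegenerate, its degree $\delta$ is at least $r$. Since $L$ and $M$ are nef and
$L-M$ is effective, the numbers $\alpha_i=L^iM^{N-i}$ are nondecreasing. Thus
\begin{equation}\label{deg}
\delta\,(L\cdot C)=\alpha_1\le\dots\le\alpha_N=r+a<\tfrac43\delta.
\end{equation}
As $L$ is big, it is positive on each component of $C$. Hence $C$ is irreducible,
$L\cdot C=1$ and $\delta\le r+a$.

\smallskip\noindent
{\bf Claim 1.} $a\ne0$.

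Suppose that $a=0$, so that $K^N=2$ and $\Sigma\subset\bP^N$ is a quadric. We pass
to the canonical model, which is Cohen--Macaulay and on which $K$ is an ample
Cartier divisor. Fujita's inequality \cite[Theorem 4.2]{F}, valid for any ample
line bundle on a projective variety, gives
$$\dim\operatorname{Bs}|K|<N+K^N-h^0(K)=1.$$
A general line meets $\Sigma$ transversally in two points $q_1,q_2$. Its $N-1$
equations define canonical divisors whose intersection $D$ is, away from the
finite base locus, the union of the fibres over $q_1$ and $q_2$. Being a
generically reduced complete intersection of ample divisors, the curve $D$ is
reduced and connected. So $D=C_1\cup C_2$ with $C_i$ irreducible and
$K\cdot C_i=1$, and $\omega_D=\cO_D(NK)$.

A hyperplane through $q_1$ but not $q_2$ gives a canonical divisor which contains
$C_1$ and cuts out a Cartier divisor of degree one on $C_2$. Hence $C_1\cap C_2$
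is one reduced point, smooth on $C_2$ and, by symmetry, on $C_1$. It is a node of
$D$, so $N=\deg\omega_D|_{C_2}=2p_a(C_2)-1$ is odd, a contradiction.

\smallskip
From now on we suppose that $(N-3)a\ge4$.

\smallskip\noindent
{\bf Claim 2.} A general point of $\Sigma$ lies on exactly one linear space
$\bP^{N-2}\subset\Sigma$.

A general curve section of $\Sigma$ spans $\bP^r$ and has degree $\delta<2r$. By
Clifford's theorem and Riemann--Roch, its geometric genus $\gamma$ satisfies
$\gamma\le\delta-r\le a$. Therefore $\delta-4\gamma\ge r-3a\ge6$.

Let $S$ be the minimal resolution of the normalization of a general surface
section, and let $h$ be the hyperplane class on $S$. Then
$K_S\cdot h=2\gamma-2-\delta<0$, so $S$ is birationally ruled and $K_S^2\le9$.
Thus
$$(K_S+h)^2=K_S^2+4\gamma-4-\delta<0.$$
By the cone theorem, $K_S+h$ is negative on some $K_S$-negative extremal ray.
This ray is not spanned by a $(-1)$-curve, since such a curve would have
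$h$-degree zero and the resolution is minimal. Also $S\ne\bP^2$, since otherwise
$\delta\le4$. So $S$ is a $\bP^1$-bundle whose fibres map to lines. The surface
section is neither a plane nor a quadric, so it contains exactly one line
through its general point.

For general $q\in\Sigma$, the lines of $\Sigma$ through $q$ form a closed subset
of the projective space of all lines through $q$. We have shown that a general
linear subspace of codimension $N-3$ meets this subset in exactly one point. So
it has dimension $N-3$, and it has a single component of that dimension, which
is linear. This proves the claim.

\smallskip
The linear spaces of Claim 2 are the fibres of a rational map from $\Sigma$ to a
curve. Blowing up $X'$ further, we may assume that the induced map on $X'$ is a
morphism. Its general fibre $F$ is nef, with $F^2\equiv0$ and
$M^{N-2}F\equiv C$.

\smallskip\noindent
{\bf Claim 3.} $L^{N-1}F=1$.

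The integers $\beta_i=L^iM^{N-1-i}F$ are nondecreasing, and $\beta_1=1$. Put
$\beta=\beta_2$, and consider the form $D\cdot D'\cdot LM^{N-3}$. The classes $F$
and $M$ span a hyperbolic plane, $F$ is isotropic, and $L-\beta M$ is orthogonal
to $F$. By the Hodge index theorem, the square
$\alpha_3-2\beta\alpha_2+\beta^2\delta$ of $L-\beta M$ is at most zero. With
\eqref{deg} this gives
$$\beta^2\delta\le(2\beta-1)\alpha_2<\tfrac43(2\beta-1)\delta,$$
that is, $(3\beta-2)(\beta-2)<0$. So $\beta_2=1$. The Hodge inequalities
$\beta_{i-1}\beta_{i+1}\le\beta_i^2$ now give $\beta_i=1$ for $1\le i\le N-1$.

\smallskip
To conclude, let $G=\pi_*F$, so that $K^{N-1}G=1$. Since $G$ moves without fixed
components, $K^{N-2}G^2\ge0$. On the other hand, $K^N\cdot(K^{N-2}G^2)\le1$ by the
Hodge index theorem, and $K^N\ge2$. Hence $K^{N-2}G^2=0$.

For any divisors $D_1,\dots,D_{N-1}$ on the smooth variety $X$, the number
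$(K+\sum D_i)D_1\cdots D_{N-1}$ is even. Indeed, adding twice a sufficiently ample
divisor to each $D_i$ does not change the parity, and the number is then $2g-2$
for a smooth curve of genus $g$. For the divisors $K,\dots,K,G$ it equals
$(N-1)K^{N-1}G+K^{N-2}G^2=N-1$, which is odd. This contradiction shows that
$(N-3)a\le3$.
\end{proof}

\section{Related Problems}

Let $N$ be odd and let $X$ be the smooth minimal variety of Example A. By
\eqref{deg}, whose proof does not use the parity of $N$, the general fibre of
its canonical map is irreducible. It is therefore birational to a curve
$z^2=y_0^{N+2}+c$ with $c\ne0$, which has genus $(N+1)/2$. So the canonical
fibration attains the bound $1+\lfloor N/2\rfloor$ of
\cite[Proposition 6.2]{CL}. The even dimensions are less well understood.

\begin{ques}
Let $N$ be even. What is the smallest limit point of $\vol/p_g$, as
$p_g\to\infty$, for smooth minimal $N$-folds of general type with $d_1=N-1$?
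\end{ques}

Proposition \ref{no} and Example \ref{dP} leave two values of $p_g$ undecided.

\begin{ques}
Is there a smooth minimal fourfold with $d_1=3$ satisfying \eqref{line} and having
$p_g=13$ or $17$?
\end{ques}

\begin{thebibliography}{ETW}

\bibitem[CH]{CH} Chen, Yifan; Hu, Yong, \emph{On canonically polarized Gorenstein
3-folds satisfying the Noether equality.} arXiv:1411.2200.

\bibitem[CJ]{CJ} Chen, Meng; Jiang, Zhi, \emph{A reduction of canonical stability
index of 4 and 5 dimensional projective varieties with large volume.}
Ann. Inst. Fourier 67 (2017), 2043--2082.

\bibitem[CJL]{CJL} Chen, Meng; Jiang, Chen; Li, Binru, \emph{On minimal varieties
growing from quasismooth weighted hypersurfaces.} arXiv:2005.09828.

\bibitem[CL]{CL} Chen, Jungkai A.; Lai, Ching-Jui, \emph{Varieties of general type
with small volumes.} arXiv:1703.03527; Internat. J. Math. 31 (2020), no. 1.

\bibitem[CP]{CP} Coughlan, Stephen; Pignatelli, Roberto, \emph{Simple fibrations in
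$(1,2)$-surfaces.} Forum Math. Sigma 11 (2023); arXiv:2207.06845.

\bibitem[CTV]{CTV} Codogni, Giulio; Tasin, Luca; Viviani, Filippo, \emph{Slope
inequalities for KSB-stable and K-stable families.} arXiv:2107.09553.

\bibitem[D]{D} Dolgachev, Igor, \emph{Weighted projective varieties.} Group actions
and vector fields, 34--71, Lecture Notes in Math. 956, Springer, 1982.

\bibitem[ETW]{ETW} Esser, Louis; Totaro, Burt; Wang, Chengxi, \emph{Varieties of
general type with doubly exponential asymptotics.} Trans. Amer. Math. Soc.
Ser. B 10 (2023); arXiv:2109.13383.

\bibitem[F]{F} Fujita, Takao, \emph{Classification theories of polarized varieties.}
London Math. Soc. Lecture Note Ser. 155, Cambridge Univ. Press, 1990.

\bibitem[IF]{IF} Iano-Fletcher, A. R., \emph{Working with weighted complete
intersections.} Explicit birational geometry of 3-folds, 101--173, London Math.
Soc. Lecture Note Ser. 281, Cambridge Univ. Press, 2000.

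\bibitem[K]{K} Kobayashi, Masanori, \emph{On Noether's inequality for threefolds.}
J. Math. Soc. Japan 44 (1992), no. 1, 145--156.

\bibitem[L]{L} Lazarsfeld, Robert, \emph{Positivity in algebraic geometry. I.}
Ergeb. Math. Grenzgeb. (3) 48, Springer, 2004.

\bibitem[R]{R} Reid, Miles, \emph{Surfaces of small degree.} Math. Ann. 275 (1986),
71--80.

\end{thebibliography}
\end{document}
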